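\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\proof{{\sc Proof. }}
\def\R{\mathbb{R}}
\def\Box{\square}
\def\<{\langle}
\def\>{\rangle}

\title[Circles and fractional quadratic maps]{Circles and Fractional Quadratic Maps:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{line, circle, rounding, fractional quadratic map}

\begin{document}

\begin{abstract}
A rounding is an analytic germ that maps every line through the origin into a circle.
Timorin proved that a rounding of rank at least 2 produces the same circles as some
quotient of a quadratic map by a quadratic polynomial.
We give a short proof of this theorem over the real numbers.
It rests on one scalar identity and on the fact that the squared norm of a rounding
is a prime element of the ring of power series.
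\end{abstract}

\maketitle

\section*{Introduction}

The space $\R^n$ is equipped with a Euclidean inner product $\<\cdot,\cdot\>$ and the
corresponding norm $|\cdot|$.
We follow the terminology of \cite{T05}.
Straight lines and points are counted among {\em circles}, and one-dimensional
subspaces are called {\em vector lines}.
A {\em rounding} is an analytic germ $\Phi:(\R^m,0)\to(\R^n,0)$ that maps the germ of
each vector line into a circle.
Two roundings are {\em equivalent} if, for each vector line, one circle contains both
images of its germ.
We write
$$
\Phi=A+B+\cdots,
$$
where $A$ and $B$ are the terms of degrees 1 and 2 of the Taylor series.
The {\em rank} of $\Phi$ is the rank of $A$.

The subject has its origin in nomography.
Invertible roundings of the plane and of 3-space are equivalent to M\"obius
transformations, by results of Khovanskii \cite{Kh} and Izadi \cite{Iz}.
In dimension 4 there are others, which Timorin \cite{T03} described by means of
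quaternions.
The main theorem of \cite{T05} covers all dimensions.
It says that every rounding of rank at least 2 is equivalent to a {\em fractional
quadratic} one, that is, to a rounding $P/Q$ in which $Q$ and the components of $P$
are polynomials of degree at most 2.
We reprove it in the following explicit form.

\begin{thm}[Timorin]
\label{main}
Let $\Phi=A+B+\cdots$ be a rounding of rank at least 2.
Then $Q=|A+B|^2/|A|^2$ is a polynomial of degree at most 2 with $Q(0)=1$, and
$(A+B)/Q$ is a rounding equivalent to $\Phi$.
\end{thm}

The difficulty is to show that $|A|^2$ divides $\<A,B\>$ and $|B|^2$.
I know of two earlier methods.
The proof in \cite{T05} continues $\Phi$ to the complex domain and studies complex
circles with an isotropic tangent.
It then passes from vanishing on a complex quadric to divisibility, treating rank 2
separately.
The other method \cite[Proposition 1.3]{T03} is written for local diffeomorphisms,
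and it is noted in \cite[Lemma 4.2]{T04} that it extends to local projections.
There one composes $\Phi$ with an inversion, expands the result using the Taylor
terms of $\Phi$ through degree 4, and analyzes the coefficients one after another on
the complex isotropic cone.

The proof below needs neither complex points nor an expansion to degree 4, and it is
the same for all ranks from 2 on.
We square the equation of a circle to get a single scalar identity, and we examine
this identity modulo the series $|\Phi|^2$ itself.
This series is prime, and the argument that proves the irrationality of $\sqrt2$,
used twice, gives the divisibility.

Only this part of the proof is claimed as new.
The form of the circle equation in Section 1, and the use of real divisibility by an
irreducible quadratic polynomial, occur in Izadi's fourth order computation in
dimension 3 \cite{Iz}, which extends that of \cite{Kh}.
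The divisibility statements of Section 2 are those of \cite[Section 2]{T05}, and the
map $(A+B)/Q$ is a variant of the one in \cite[Theorem 3.2]{T05}.
No result of these papers is used.

Section 1 records the equation of a circle.
In Section 2, we derive the scalar identity and prove the divisibility.
Theorem \ref{main} follows in Section 3.

\section{Real circles}

Fix a nonzero vector $a\in\R^n$, and let $\pi$ be the orthogonal projection onto
$a^\perp$.

\begin{lemma}
\label{circle}
If the germ of a smooth curve $\gamma(t)=ta+t^2b+\cdots$ lies in a circle, then this
circle is the set of all $y\in\R^n$ such that
\begin{equation}
\label{eq}
|a|^2\,\pi(y)=|y|^2\,\pi(b).
\end{equation}
\end{lemma}

\proof
The circles tangent to $a$ at 0 are exactly the sets $\pi(y)=|y|^2c$ with
$c\in a^\perp$.
Indeed, $c=0$ gives the line $\R a$.
For $c\ne0$, the equation confines $y$ to the plane spanned by $a$ and $c$.
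In orthonormal coordinates $\xi,\eta$ along these two vectors it reads
$\eta=|c|(\xi^2+\eta^2)$, which is the circle through 0 centered at $c/(2|c|^2)$.
Now put $y=\gamma(t)$.
The coefficients of $t^2$ give $\pi(b)=|a|^2c$.
$\Box$

\medskip
Take squared norms in (\ref{eq}) and use the formula
$|a|^2|\pi(v)|^2=|a|^2|v|^2-\<a,v\>^2$.
We see that every point $y$ of the circle satisfies
\begin{equation}
\label{chord}
|a|^4\bigl(|a|^2|y|^2-\<a,y\>^2\bigr)=|y|^4\bigl(|a|^2|b|^2-\<a,b\>^2\bigr).
\end{equation}
This is the classical relation between the length of a chord and the angle it makes
with the tangent.

\section{Roundings}

We work in the ring $\R[[x_1,\dots,x_m]]$ of formal power series.
The {\em initial form} of a nonzero series is its nonzero homogeneous term of lowest
degree.
The initial form of a product is the product of the initial forms; in particular,
nonzero factors can be cancelled.
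The next fact is standard.

\begin{lemma}
\label{prime}
Suppose that the initial form $N$ of a series $f$ is an irreducible real polynomial.
Then $f$ is prime: if it divides a product, then it divides one of the factors.
\end{lemma}

\proof
Let $g$ be a series not divisible by $f$.
As long as its initial form is a multiple $hN$ of $N$, replace $g$ with $g-hf$.
Each step raises the degree of the initial form.
The process stops, since otherwise $g=(\sum h)f$.
Thus $g$ is congruent modulo $f$ to a series whose initial form is not divisible
by $N$.
By unique factorization of polynomials, the product of two such series again has an
initial form not divisible by $N$.
So this product is not a multiple of $f$.
$\Box$

\medskip
Let $\Phi=A+B+\cdots$ be a rounding of rank at least 2.
Set
$$
N=|A|^2,\qquad S=|\Phi|^2,\qquad L=\<A,\Phi\>.
$$
The quadratic form $N$ has no real linear factor, because its zero set $\ker A$
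contains no hyperplane.
Hence $N$ is irreducible over $\R$.
It is the initial form of both $N$ and $S$, so {\em both $N$ and $S$ are prime} by
Lemma \ref{prime}.

These series are related by the identity
\begin{equation}
\label{key}
SN^3=(NL)^2+S^2\bigl(N|B|^2-\<A,B\>^2\bigr).
\end{equation}
It is enough to check it on the germ of each vector line $\R x$.
If $A(x)=0$, then both sides vanish on this line.
Otherwise (\ref{chord}) holds with $a=A(x)$, $b=B(x)$ and $y=\Phi(tx)$ for all
small $t$.
Multiplication by $t^6$ replaces $a$ and $b$ with $A(tx)$ and $B(tx)$, and this gives
(\ref{key}) at the point $tx$.

\begin{prop}
\label{div}
There are a series $u$ with $u(0)=1$, a linear form $p$ and a quadratic form $q$
such that
$$
S=uN,\qquad \<A,B\>=pN,\qquad |B|^2=qN.
$$
\end{prop}

\proof
By (\ref{key}), the prime $S$ divides $(NL)^2$, and so it divides $NL$.
Then $S^2$ divides the right-hand side of (\ref{key}).
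Therefore $S$ divides $N^3$, and so it divides $N$.
Since $S$ and $N$ have the same initial form, the quotient has constant term 1 and is
invertible.
Thus $S=uN$ with $u(0)=1$.

The cubic term of $S$ is $2\<A,B\>$.
Hence $\<A,B\>=pN$, where $2p$ is the linear term of $u$.

Substitute these two relations into (\ref{key}) and cancel $N^2$:
$$
(u+u^2p^2)N^2=L^2+u^2N|B|^2.
$$
The prime $N$ divides $L^2$, and so it divides $L$.
Then $N^2$ divides $u^2N|B|^2$.
As $u$ is invertible, $|B|^2=qN$ for some series $q$.
Comparing homogeneous terms shows that $q$ is a quadratic form.
$\Box$

\section{Fractional quadratic maps}

{\sc Proof of Theorem \ref{main}.}
By Proposition \ref{div}, we have $|A+B|^2=QN$ with $Q=1+2p+q$.
The map $\Psi=(A+B)/Q$ is analytic near 0, has linear part $A$, and satisfies
$|\Psi|^2=N/Q$.
Consider a vector line $\R x$, and put $a=A(x)$, $b=B(x)$.

If $a=0$, then $N$ vanishes on this line.
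Since $|\Phi|^2=uN$ and $|\Psi|^2=N/Q$, the analytic functions $|\Phi(tx)|^2$ and
$|\Psi(tx)|^2$ have zero Taylor series.
So both maps send the germ of the line to the point 0.

If $a\ne0$, then by Lemma \ref{circle} the circle containing the germ
$t\mapsto\Phi(tx)$ is given by equation (\ref{eq}).
The point $\Psi(tx)$ satisfies this equation for all small $t$, because
$$
\pi(\Psi(tx))=\frac{t^2\,\pi(b)}{Q(tx)},\qquad
|\Psi(tx)|^2=\frac{t^2\,|a|^2}{Q(tx)}.
$$

In both cases $\Psi$ maps the germ of the line into the same circle as $\Phi$.
Hence $\Psi$ is a rounding equivalent to $\Phi$.
$\Box$

\medskip
{\sc Remark.}
The same verification applies to $P/Q$ with $P=(1+l)A+B$ and $Q=|P|^2/N$, for any
linear form $l$.
The choice $l=-2p$ gives
$$
\frac{(1-2p)A+B}{1-2p+q}.
$$
This is the representative used in \cite[Corollary 3.3]{T05}; it has the same 2-jet
as $\Phi$.

\end{document}
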